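\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\begin{frontmatter}

\title{Totally real algebraic integers are tree eigenvalues:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Salez asserts that each root of a real-rooted monic integer polynomial is an adjacency eigenvalue of a finite tree. We give a short, self-contained proof. Attaching leaves to all vertices reduces the problem to numbers $\lambda$ for which the conjugates of $\lambda^2$ are far apart. For such $\lambda$, a suitable collection of stars cancels the effect of one leaf. A single rational identity then produces all odd powers of $\pm1/\lambda$, and $\lambda$ is a sum of these.
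\end{abstract}

\end{frontmatter}

\section{Introduction}

The adjacency operator $A$ of a finite graph acts on real functions on the vertices by
\[
(Af)(v)=\sum_{w\sim v}f(w),
\]
and its eigenvalues are called the \emph{eigenvalues} of the graph. As $A$ is given by a symmetric integer matrix, its characteristic polynomial is monic, lies in $\Z[x]$ and splits over $\R$. Roots of such polynomials are called \emph{totally real algebraic integers}. Hoffman \cite{hoffman} conjectured that all of them are graph eigenvalues. Estes \cite{estes} proved this; see \cite{bass,kummer} for further work on symmetric matrices. Salez \cite{salez} then showed that trees suffice.

\begin{thm}[Salez]\label{th}
If $\lambda$ is a totally real algebraic integer, then there is a finite tree having $\lambda$ as an eigenvalue.
\end{thm}

The only earlier proof of Theorem \ref{th} known to us is the original one. It studies a set of numbers generated recursively from rooted trees, in three stages. First, two partial fraction expansions, joined by an auxiliary totally positive number and the construction of a dense set of poles, put a positive integer in the set. Next, the set is shown to be a group. Finally, an induction over quotients of polynomials, with two special cases, shows that it is a field.

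From \cite{salez} we keep the recursively generated set, up to scaling, and the idea that interlacing gives positive partial fractions. We add two ingredients, both classical in other settings. The first is the substitution $\lambda\mapsto\lambda-m/\lambda$, which describes the attachment of $m$ leaves to every vertex (a rooted product in the sense of \cite{gm}). It spreads conjugates apart, so that one expansion with integer poles replaces the whole first stage. The second is Hua's identity \cite{hua}, which makes both the group property and the induction over quotients of polynomials unnecessary. No result of these papers is assumed below.

\section{Outline of the proof}
\label{outline}

The one-vertex tree has eigenvalue $0$, so fix a real number $\lambda\neq0$. Say that a finite tree with root $o$ \emph{realizes} $\alpha\in\R$ if it carries a function $f$ with
\[
f(o)=1,\qquad (Af)(o)=\alpha,\qquad (Af)(v)=\lambda f(v)\quad\text{for all }v\neq o.
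\]
A tree that realizes $\lambda$ has eigenvalue $\lambda$. The one-vertex tree realizes $0$. If two trees realize $\alpha$ and $\beta$, then identifying their roots gives a tree that realizes $\alpha+\beta$. Lastly, given a tree that realizes $\alpha\neq\lambda$, join $o$ to a new root $o'$ and put $f(o')=\lambda-\alpha$. Then $(Af)(o)=\lambda f(o)$ and $(Af)(o')=1$. Dividing $f$ by $\lambda-\alpha$, we see that the new tree realizes
\[
\Psi_\lambda(\alpha):=\frac1{\lambda-\alpha}.
\]

Let $\cS_\lambda$ be the smallest subset of $\R$ that contains $0$ and is closed under addition and under $\Psi_\lambda$ (applied to numbers other than $\lambda$). All its elements are realized by trees. Theorem \ref{th} therefore follows once we show that
\begin{equation}\label{goal}
\lambda\in\cS_\lambda\quad\text{for every totally real algebraic integer }\lambda\neq0.
\end{equation}
We omit the subscripts when $\lambda$ is clear. Note that $1/\lambda=\Psi(0)\in\cS$; this is the contribution of one leaf attached to the root.

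The plan is to find $-1/\lambda$ in $\cS$ as well, and then to divide by $\lambda^2$ using
\begin{equation}\label{hua}
\frac{\Psi(\alpha)}{\lambda^2}=\Psi\Bigl(\Psi\Bigl(\alpha-\frac1\lambda\Bigr)\Bigr)-\frac1\lambda .
\end{equation}
This is Hua's identity $aba=a-(a^{-1}+(b^{-1}-a)^{-1})^{-1}$ with $a=1/\lambda$ and $b=-\Psi(\alpha)$; we check it directly in Step 3. For instance, $\lambda=1+\sqrt2$ satisfies $\lambda^4-6\lambda^2+1=0$, an equation that can be rewritten in the two forms
\[
-\frac1\lambda=16\,\Psi\Bigl(\frac3\lambda\Bigr)+\Psi\Bigl(\frac6\lambda\Bigr)
\qquad\text{and}\qquad
\lambda=\frac6\lambda-\frac1{\lambda^3}.
\]
The first gives $-1/\lambda\in\cS$. Applying \eqref{hua} to each of its terms gives $-1/\lambda^3\in\cS$, and the second form gives $\lambda\in\cS$. Section \ref{prelim} supplies the general version of the first form, and Section \ref{proof} proves \eqref{goal}.

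\section{Algebraic preliminaries}
\label{prelim}

The \emph{conjugates} of an algebraic number are the roots of its minimal polynomial over $\Q$; these roots are simple. We use the following textbook facts \cite{lang}. Algebraic integers form a ring, and their minimal polynomials lie in $\Z[x]$. If $h\in\Q(x)$ is defined at an algebraic number $\zeta$, then the conjugates of $h(\zeta)$ are the images under $h$ of the conjugates of $\zeta$.

In particular, if $\lambda$ is a non-zero totally real algebraic integer, then all conjugates of $\lambda^2$ are positive. Call such a $\lambda$ \emph{separated} if any two distinct conjugates of $\lambda^2$ differ by more than $1$.

\begin{lemma}\label{lm:spread}
For every totally real algebraic integer $\lambda\neq0$, there is a positive integer $m$ such that $\theta=\lambda-m/\lambda$ is separated.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_1,\ldots,\lambda_d$ be the conjugates of $\lambda$, and let $m>\lambda^2$ be a multiple of the non-zero integer $\lambda_1\cdots\lambda_d$. Then $m/\lambda$ is an integer multiple of $\lambda_2\cdots\lambda_d$, so $\theta$ is a non-zero algebraic integer. Its conjugates $\theta_i=\lambda_i-m/\lambda_i$ are real, and
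\[
\theta_i^2-\theta_j^2=(\lambda_i^2-\lambda_j^2)\Bigl(1-\frac{m^2}{\lambda_i^2\lambda_j^2}\Bigr).
\]
Each of these differences either vanishes for all $m$ or tends to $\pm\infty$ with $m$. So any large enough multiple $m$ will do.
\end{proof}

The next lemma is the standard positivity of residues under interlacing, which is also the idea behind \cite[Lemma 2]{salez}.

\begin{lemma}\label{lm:stars}
If $\lambda$ is separated, then there are integers $0=k_0<\cdots<k_n$, all different from $\lambda^2$, and positive integers $N_0,\ldots,N_n$ such that
\begin{equation}\label{relation}
\sum_{i=0}^n\frac{N_i}{\lambda^2-k_i}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the minimal polynomial of $\lambda^2$. Its roots $\mu_1<\cdots<\mu_n$ are positive and more than $1$ apart, so we can choose integers $k_i$ with
\[
0=k_0<\mu_1<k_1<\cdots<\mu_n<k_n.
\]
Put $D(x)=(x-k_0)\cdots(x-k_n)$. In the partial fraction expansion
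\[
\frac{P(x)}{D(x)}=\sum_{i=0}^n\frac{P(k_i)}{D'(k_i)}\cdot\frac1{x-k_i},
\]
the integers $P(k_i)$ and $D'(k_i)$ both have sign $(-1)^{n-i}$, so all coefficients are positive rationals. Set $x=\lambda^2$ and multiply by a common denominator of the coefficients.
\end{proof}

\section{Proof}
\label{proof}

Let $\lambda\neq0$ be a totally real algebraic integer. We prove that $\lambda\in\cS_\lambda$.

\subsection*{Step 1: we may assume that $\lambda$ is separated}

Take $\theta=\lambda-m/\lambda$ as in Lemma \ref{lm:spread}. Since $m/\lambda\in\cS_\lambda$ and
\[
\Psi_\theta(\alpha)=\Psi_\lambda\Bigl(\alpha+\frac m\lambda\Bigr)\qquad(\alpha\neq\theta),
\]
the set $\cS_\lambda$ is closed under $\Psi_\theta$, and hence contains $\cS_\theta$. Thus $\theta\in\cS_\theta$ implies $\lambda=\theta+m/\lambda\in\cS_\lambda$, and we may replace $\lambda$ by $\theta$.

\subsection*{Step 2: $\cS$ contains $-1/\lambda$}

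Multiply \eqref{relation} by $\lambda$ and note that $\lambda/(\lambda^2-k)=\Psi(k/\lambda)$. Moving one copy of $1/\lambda$ to the other side, we obtain
\[
-\frac1\lambda=\frac{N_0-1}{\lambda}+\sum_{i=1}^nN_i\,\Psi\Bigl(\frac{k_i}\lambda\Bigr)\in\cS .
\]

\subsection*{Step 3: $\cS$ is closed under division by $\lambda^2$, and contains $\lambda$}

By construction, every element of $\cS$ is a finite (possibly empty) sum of terms $\Psi(\alpha)$ with $\alpha\in\cS\setminus\{\lambda\}$. It is therefore enough to divide one such term by $\lambda^2$. Put $u=\lambda(\lambda-\alpha)\neq0$, so that $\Psi(\alpha)/\lambda^2=1/(\lambda u)$. If $u=-1$, this number lies in $\cS$ by Step 2. Otherwise, each arrow in the chain
\[
\alpha\ \longmapsto\ \alpha-\frac1\lambda
\ \overset{\Psi}{\longmapsto}\ \frac{\lambda}{u+1}
\ \overset{\Psi}{\longmapsto}\ \frac1\lambda+\frac1{\lambda u}
\ \longmapsto\ \frac1{\lambda u}
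\]
is defined. The first and last arrows add $-1/\lambda$, so the whole chain stays in $\cS$, as required.

Starting from $\pm1/\lambda$, we deduce that $\cS$ contains $\pm1/\lambda^{3},\pm1/\lambda^{5},\ldots$ Finally, $\lambda^2$ is an algebraic integer, say $\lambda^{2n}+a_1\lambda^{2n-2}+\cdots+a_n=0$ with $a_1,\ldots,a_n\in\Z$. Hence
\[
\lambda=-\frac{a_1}{\lambda}-\frac{a_2}{\lambda^3}-\cdots-\frac{a_n}{\lambda^{2n-1}}\in\cS .
\]
This proves \eqref{goal} and Theorem \ref{th}. \qed

\begin{remark}
Salez also determines the generated set, which in his normalization is $\lambda^{-1}\cS_\lambda$: it equals $\Q(\lambda^2)$. We did not need this, but it follows quickly, whether or not $\lambda$ is separated. By \eqref{goal}, $\cS$ contains $\Psi((d+1)\lambda)=-1/(d\lambda)$ for every integer $d\geq1$. As it also contains $1/\lambda$, it contains $\lambda^{-1}\Q$. Closure under division by $\lambda^2$ required only $-1/\lambda\in\cS$, so $\cS\supseteq\lambda^{-1}\Q[\lambda^{-2}]=\lambda\,\Q(\lambda^2)$. Equality holds because the last set contains $0$ and is closed under addition and $\Psi$.
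\end{remark}

\end{document}
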